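\documentclass[aps,prapplied,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dinv}{\Delta_{\mathrm{inv}}}
\newcommand{\Ddir}{\Delta_{\mathrm{dir}}}

\begin{document}

\title{Optimal inverse learning of polarization transfer in liquid crystals\\ by sparse calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stacks of twisted nematic liquid crystal cells prepare polarization states without moving parts, but their response has to be learned from data. The established approach learns a direct model, which maps voltages to polarization, and then inverts it. Here we determine how the best achievable accuracy of both tasks scales with the dataset size, and we show that the inverse task is the easier one. We consider $N$ cells with unknown Mueller matrices of smoothness $\beta>1$, calibrated using $K$ voltage settings and $n$ photons. The optimal infidelity of a direct model scales as $K^{-2\beta}+n^{-2\beta/(2\beta+1)}$. We construct an inverse model with infidelity of order $K^{-N\beta}+n^{-N\beta/(N\beta+1)}$, which decreases faster for three or more cells. It covers every target that satisfies a generic regularity condition, although it measures each cell on a vanishing fraction of its voltage range. One input polarization and Pauli measurements are sufficient. We prove that no protocol scales better, even with adaptive settings and collective measurements. In contrast, any model trained on a product grid of voltages is limited to $K^{-\beta}$, whatever its architecture. For three cells with $\beta=2$, the scaling thus improves from $K^{-2}$ to $K^{-6}$. All results are analytical.
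\end{abstract}

\maketitle

\section{Introduction}

Polarimetry, imaging, and photonic quantum information all rely on preparing prescribed polarization states. Twisted nematic liquid crystal (LC) cells do this cheaply and at low voltage. Their drawback is that the standard description \cite{Yariv} does not predict the response of a real cell accurately. Numerical models of the molecular orientation have been developed \cite{Sit}, and a stack of cells can be calibrated precisely for a discrete list of states \cite{Bielak}. Continuous control requires learning an unknown function.

Va\v{s}inka \emph{et al.}\ \cite{Vasinka} did so for a three-cell device. They measured 27,000 voltage settings, trained a deep neural network as a direct model, and trained an inverse network through the fixed direct one, as in distal learning \cite{Jordan}. The compound model reached an average infidelity of $2\times10^{-4}$, and the error of the direct network fell faster with the dataset size than that of interpolation. Later work improved the learning of photonic devices by building physics into the direct model, either partly \cite{Youssry} or fully \cite{Fyrillas}. Feedback can also correct an LC cascade, at the price of new measurements for each target \cite{Wang}. To our knowledge, neither the best possible scaling of a learned inverse model nor the dataset that attains it has been identified. For invertible maps of the plane, estimating the inverse is as hard as estimating the map \cite{Okuno}, which suggests that the direct model sets the limit.

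Here we show that it does not. We leave the Mueller matrices of the $N$ cells unknown and assume that they have smoothness $\beta>1$. With $K$ voltage settings and $n$ photons, the optimal infidelity of a direct model is of order
\begin{equation}
\Ddir=K^{-2\beta}+n^{-2\beta/(2\beta+1)} .
\label{eq:dir}
\end{equation}
Our main result is an explicit inverse model with infidelity of order
\begin{equation}
\Dinv=K^{-N\beta}+n^{-N\beta/(N\beta+1)} ,
\label{eq:inv}
\end{equation}
together with a matching lower bound for all calibration protocols. The gain comes from the ambiguity of the control voltages, which was an obstacle in Ref.~\cite{Vasinka}. Many settings give the same state, so it is enough to know each cell in a few narrow voltage windows. We also prove that this scaling cannot be reached by any method, including deep and physics-informed networks, from a product grid of voltages or from evenly spread photons.

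Several ingredients have precedents. Goal babbling learns the inverse kinematics of a redundant robot without exploring its whole motor space \cite{Rolf}, and redundant components raise the resolution of data converters \cite{Luu}. Our windows adapt the splitting of digits used for thin additive bases \cite{Halberstam}. Our factorization of the device is an instance of tensor-train cross interpolation \cite{Oseledets} and is related to linear gate set tomography \cite{Nielsen}. The exponents in Eq.~\eqref{eq:dir} are the classical ones for a function of one variable \cite{Stone,Tsybakov}. The lower bounds use Assouad's hypercube \cite{Tsybakov} and a hybrid argument \cite{BBBV}. The new contributions are the law \eqref{eq:inv}, the design that attains it, and the counting argument that proves it optimal.

The improvement concerns scaling. We report no experiment or simulation, and we do not claim a measured infidelity below that of Ref.~\cite{Vasinka}.

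\section{LC device and measurement model}

A horizontally polarized photon, with Stokes vector $S_H=(1,1,0,0)^{T}$, passes through $N\ge2$ cells. We rescale the control voltages to $V\in[0,1]^N$. The output Stokes vector is
\begin{equation}
S(V)=M_N(V_N)\cdots M_1(V_1)\,S_H ,
\label{eq:device}
\end{equation}
where $M_k$ are physical Mueller matrices and $S_0$ is the detection probability. This description allows boundary layers, reflections inside a cell, depolarization, and polarization-dependent loss. It excludes crosstalk between cells, hysteresis, and drift.

Let $s=(S_1,S_2,S_3)$, and let $r=s/|s|$ be the output direction on the Bloch sphere. For a target unit vector $t$, we define
\begin{equation}
\ell(r,t)=\tfrac12(1-r\cdot t)=\tfrac14|r-t|^2 .
\end{equation}
For a pure output, $\ell$ is the infidelity $1-F$. For degree of polarization $p$, we have $1-F=(1-p)/2+p\,\ell$. We call $\ell$ the infidelity in both cases and do not try to reduce the depolarization term.

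Fix $\beta>1$ and put $d=\lceil\beta\rceil-1$. The H\"older norm $\|\cdot\|_\beta$ is the sum of the suprema of the derivatives of orders $0,\dots,d$ and the H\"older constant of the $d$th derivative with exponent $\beta-d$. We make two assumptions, with known constants $L$ and $\sigma>0$.

(A1) $\|M_k\|_\beta\le L$ for all $k$, and $|s(V)|\ge\sigma$ for all $V$.

(A2) We know four probe voltages $u_1,\dots,u_4$ for cell 1, and one reference voltage for every other cell, such that the four resulting Stokes vectors form a matrix $Q$ with $\|Q^{-1}\|\le1/\sigma$.

We call a target $t$ \emph{regular} if $t=r(V^*)$ for some $V^*\in[\sigma,1-\sigma]^N$ at which
\begin{equation}
|\partial_k r\times\partial_{k+1}r|\ge\sigma,\qquad k=1,\dots,N,
\label{eq:regular}
\end{equation}
with $\partial_k=\partial/\partial V_k$ and $\partial_{N+1}=\partial_1$. In words, neighboring cells move the output in different directions. The point $V^*$ need not be known. Section~\ref{sec:tn} verifies these conditions for twisted nematic cells.

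A dataset uses at most $K$ distinct settings $V$ and at most $n$ photons, and we take both numbers large. One \emph{shot} consists of three heralded photons, one measured in each Pauli basis. We record $\pm1$ for a detection and $0$ for a loss, and we also record whether the first photon was detected. A shot thus gives an unbiased estimate of $S(V)$ with entries in $[-1,1]$.

The symbols $C$ and $c$ denote positive constants that may change from line to line. In Secs.~\ref{sec:direct} and \ref{sec:inverse} they depend only on $N$, $\beta$, $L$, and $\sigma$. By (A1), $|\partial_kr|\le L_1$ for such a constant $L_1$, and the derivatives $\partial_kr$ have a modulus of continuity common to all admissible devices.

\section{Direct model and dataset-size scaling}
\label{sec:direct}

We first reduce the device to functions of a single voltage that can be measured without taking it apart. Let $x(v)$ be the output with cell 1 at $v$ and the other cells at their reference voltages. For $k\ge2$, let $X_k(v)$ be the matrix whose $j$th column is the output with cell 1 at $u_j$, cell $k$ at $v$, and the others at reference. Then
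\begin{equation}
S(V)=X_N(V_N)Q^{-1}\cdots X_2(V_2)Q^{-1}\,x(V_1).
\label{eq:factor}
\end{equation}
To see this, let $M_k^\circ$ be the reference matrices, and put $G_k=M_N^\circ\cdots M_{k+1}^\circ$ and $G_N=I$. Let $W$ have columns $M_1(u_j)S_H$. Since $Q=G_1W$ is invertible, so are all $G_k$. We have $X_k(v)=G_kM_k(v)G_{k-1}^{-1}Q$ and $x(v)=G_1M_1(v)S_H$, so the product in Eq.~\eqref{eq:factor} telescopes to Eq.~\eqref{eq:device}.

Let $h$ be small. For each cell we choose at most $C/h$ voltage intervals, called \emph{windows}, of length between $h$ and $Ch$. In each window we measure $x$ or $X_k$ at $d+1$ equally spaced nodes and interpolate by a polynomial of degree $d$. We also measure $Q$. Every setting receives $m=\lceil h^{-2\beta}\rceil$ shots. A \emph{box} is a product of $N$ windows, one per cell. Inserting the estimates into Eq.~\eqref{eq:factor} gives a model $\hat r$ on each box. Where the formula is undefined, we let $\hat r$ be a fixed unit vector.

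\begin{lemma}
\label{lem:local}
For each box $B$,
\begin{equation}
\E\sup_B|\hat r-r|^2\le Ch^{2\beta}.
\label{eq:mean}
\end{equation}
With probability at least $1-h^{2\beta}$, all boxes and all $k$ satisfy
\begin{equation}
|\hat r-r|+h\,|\partial_k\hat r-\partial_kr|\le Ch^\beta\sqrt{\log(1/h)} .
\label{eq:uniform}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the largest error among the at most $C$ sample means used for $B$. Each entry of $x$ or $X_k$ has H\"older norm at most $C$. On a window it differs from its Taylor polynomial of degree $d$ by $O(h^\beta)$, and the derivatives differ by $O(h^{\beta-1})$. Interpolation reproduces that polynomial. The Lagrange basis functions are bounded by $C$ and their derivatives by $C/h$. Hence the interpolants have error at most $C(h^\beta+\zeta)$, and their derivatives have error at most $C(h^\beta+\zeta)/h$.

By (A1) and (A2), the map $(Q,x,X_2,\dots,X_N)\mapsto r$ has bounded first and second derivatives in a fixed neighborhood of the true values. Thus $|\hat r-r|\le C(h^\beta+\zeta)$ if $h^\beta+\zeta\le c$. Otherwise the same bound is trivial, because $|\hat r-r|\le2$. Since $\E\zeta^2\le C/m$, Eq.~\eqref{eq:mean} follows.

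By Hoeffding's inequality, a sample mean errs by more than $yh^\beta$ with probability at most $2e^{-y^2/2}$. There are at most $C/h$ means. With probability at least $1-h^{2\beta}$, all errors are therefore below $Ch^\beta\sqrt{\log(1/h)}$. This is smaller than $h$ for small $h$, and the chain rule gives Eq.~\eqref{eq:uniform}.
\end{proof}

To obtain a direct model, we tile $[0,1]$ with $1/h$ windows for every cell. This costs at most $C/h$ settings and $Ch^{-2\beta-1}$ photons. Taking the smallest $h$ allowed by both budgets proves the following.

\begin{theorem}
\label{thm:direct}
Under (A1) and (A2), the direct model satisfies $\E\,\ell(\hat r(V),r(V))\le C\Ddir$ for every $V$.
\end{theorem}

Inverting this model prepares every reachable target with infidelity of order $\Ddir$, up to the logarithm in Eq.~\eqref{eq:uniform}. The next section goes below this level.

\begin{table*}
\centering
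\begin{tabular}{|l|c|c|c|}
\hline
 & Settings $K$ & Photons $n$ & $N=3$, $\beta=2$\\
\hline
Direct model, optimal & $K^{-2\beta}$ & $n^{-2\beta/(2\beta+1)}$ & $K^{-4}$, $n^{-4/5}$\\
\hline
Any inverse model from a product grid, at best & $K^{-\beta}$ & -- & $K^{-2}$\\
\hline
Any inverse model from evenly spread photons, at best & -- & $(n\log n)^{-2\beta/(2\beta+1)}$ & $(n\log n)^{-4/5}$\\
\hline
Inverse model with sparse calibration, optimal & $K^{-N\beta}$ & $n^{-N\beta/(N\beta+1)}$ & $K^{-6}$, $n^{-6/7}$\\
\hline
\end{tabular}
\caption{Scaling of the mean infidelity with each resource, in the worst case over admissible devices. The first and last rows are matching upper and lower bounds. The middle rows are lower bounds under the conditions of Theorem~\ref{thm:lower}(c,d).}
\label{tab:rates}
\end{table*}

\section{Inverse model with sparse calibration}
\label{sec:inverse}

Two cells are enough to correct a small error of the output state. We therefore divide the approach to a target into $N$ steps of increasing resolution and assign a different pair of cells to each step. Every cell takes part in only two steps, so it needs only a few distinct voltages.

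Let $q$ be a large integer and $h=q^{-N}$, and let $\Lambda$ be an integer constant fixed below. Put $k'=k-1$ for $k\ge2$ and $k'=N$ for $k=1$. The \emph{anchors} of cell $k$ are the numbers in $[\sigma/2,1-\sigma/2]$ of the form
\begin{equation}
\frac{b_0}{\Lambda}+\frac{b_1}{q^{k}}+\frac{b_2}{q^{k'}},
\label{eq:anchors}
\end{equation}
with integers $0\le b_0\le\Lambda$ and $|b_1|,|b_2|\le\Lambda q$. Around each anchor we place a window of half-width $\Lambda h$. Each cell has at most $Cq^2$ windows, with total length at most $Cq^{2-N}$. For $N\ge3$, this length tends to zero.

We collect two independent datasets on these windows as in Sec.~\ref{sec:direct}, obtaining models $\tilde r$ and $\hat r$. An anchor vector $a$, with one anchor per cell, is the center of a box $B(a)$. The inverse model handles a target $t$ in two steps and makes no further measurement.

(i) Among the anchor vectors with $|\partial_1\tilde r\times\partial_2\tilde r|(a)\ge\sigma/2$, select one that minimizes $|\tilde r(a)-t|$. If there is none, select any anchor vector.

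(ii) On a grid of spacing $h^\beta$ in $B(a)$, return a point $\hat V(t)$ that minimizes $|\hat r(V)-t|$.

Both searches have size polynomial in $1/h$.

\begin{theorem}
\label{thm:inverse}
Under (A1) and (A2), there is a choice of $\Lambda$ and $q$ that respects the budgets $K$ and $n$ and gives
\begin{equation}
\E\,\ell\big(r(\hat V(t)),t\big)\le C\Dinv
\label{eq:main}
\end{equation}
for every regular target $t$. With probability at least $1-C\Dinv$, all regular targets simultaneously have infidelity at most $C\Dinv\log(1/\Dinv)$.
\end{theorem}

The proof uses a quantitative inverse function theorem and a covering property of the anchors.

\begin{lemma}
\label{lem:solve}
There are constants $\kappa,\rho>0$ with the following property. Suppose $V\in[\sigma/2,1-\sigma/2]^N$, $|\partial_jr\times\partial_kr|(V)\ge\sigma/4$, and $|r(V)-t|\le\rho$. Then $t$ is reached exactly by changing only $V_j$ and $V_k$, each by at most $\kappa|r(V)-t|$.
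\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the plane orthogonal to $r(V)$. Let $f(y)$ be $\Pi r$ after adding $y\in\mathbb R^2$ to $(V_j,V_k)$. The Jacobian $J=f'(0)$ has $|\det J|\ge\sigma/4$ and $\|J\|\le\sqrt2L_1$. Hence $\|J^{-1}\|\le\kappa/2$ with $\kappa=8\sqrt2L_1/\sigma$. For small enough $\rho$, we have $\|f'-J\|\le1/\kappa$ on the disk $|y|\le\kappa\rho$.

The map $y\mapsto y-J^{-1}(f(y)-\Pi t)$ then contracts by a factor $1/2$ and moves the origin by at most $\kappa|r(V)-t|/2$. It has a fixed point with $|y|\le\kappa|r(V)-t|$, where $f(y)=\Pi t$. For small $\rho$, the new output and $t$ both lie in the hemisphere centered at $r(V)$. There $\Pi$ is injective, so they coincide.
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $\Lambda$ be a sufficiently large constant and $q$ sufficiently large. For every regular $t$ there is an anchor vector $a^*$ with $|r(a^*)-t|\le L_1h$ and $|\partial_1r\times\partial_2r|(a^*)\ge3\sigma/4$.
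\end{lemma}

\begin{proof}
Take $\Lambda\ge\max(N,3\kappa L_1+1)$. Round the coordinates of $V^*$ to multiples of $1/\Lambda$. The distance of the output from $t$ is then at most $\lambda_0=NL_1/(2\Lambda)\le L_1$.

For $j=1,\dots,N$ in turn, apply Lemma~\ref{lem:solve} to cells $j$ and $j+1$, counted cyclically. Round the two voltage increments to multiples of $q^{-j}$ and add them to the current voltages. Before rounding, the target is hit exactly, so the distance after step $j$ is at most $\lambda_j=L_1q^{-j}$. Each rounded increment is $bq^{-j}$ with
\[
|b|\le\kappa\lambda_{j-1}q^j+\tfrac12\le\kappa L_1q+\tfrac12\le\Lambda q .
\]

By induction, every iterate lies within $C(1/\Lambda+1/q)$ of $V^*$, with $C$ independent of $\Lambda$ and $q$. For large $\Lambda$ and $q$, the iterates therefore stay in $[\sigma/2,1-\sigma/2]^N$, the cross products in Eq.~\eqref{eq:regular} stay above $3\sigma/4$, and all $\lambda_j\le\rho$. This justifies each use of Lemma~\ref{lem:solve}. Cell $k$ moves only in steps $k$ and $k'$, so its final voltage has the form \eqref{eq:anchors}. Finally, $\lambda_N=L_1h$.
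\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Suppose that the first dataset satisfies Eq.~\eqref{eq:uniform}. Since $\beta>1$, for large $q$ we have $|\tilde r-r|\le L_1h$, and the estimated cross products are accurate to $\sigma/4$. The vector $a^*$ of Lemma~\ref{lem:cover} is then a candidate in step (i). The selected vector $a$ therefore obeys
\[
|r(a)-t|\le|\tilde r(a^*)-t|+L_1h\le3L_1h
\]
and $|\partial_1r\times\partial_2r|(a)\ge\sigma/4$. Because $\Lambda\ge3\kappa L_1$, Lemma~\ref{lem:solve} shows that $B(a)$ contains an exact preimage of $t$.

Some grid point of step (ii) thus has its true output within $Ch^\beta$ of $t$. Comparing $\hat V$ with this point gives
\begin{equation}
|r(\hat V)-t|\le2\sup_{B(a)}|\hat r-r|+Ch^\beta .
\label{eq:final}
\end{equation}
The box is independent of the second dataset, so Eq.~\eqref{eq:mean} applies to it. The first dataset violates Eq.~\eqref{eq:uniform} with probability at most $h^{2\beta}$, and $\ell\le1$. Hence $\E\,\ell\le Ch^{2\beta}$. If both datasets satisfy Eq.~\eqref{eq:uniform}, then Eq.~\eqref{eq:final} gives $\ell\le Ch^{2\beta}\log(1/h)$ for all regular targets at once.

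The design uses at most $Cq^2$ settings and $Cq^{2+2N\beta}$ photons. We may therefore take
\[
q=\big\lfloor c\min\{K^{1/2},\,n^{1/(2N\beta+2)}\}\big\rfloor ,
\]
for which $h^{2\beta}=q^{-2N\beta}$ is of order $\Dinv$.
\end{proof}

\section{Accuracy limits of arbitrary learning methods}

We now allow any calibration protocol that sends each photon once through the device at a classically chosen setting. It may choose settings adaptively, store photons, and measure them jointly. It ends with a classical record $D$, which includes the settings and any random choices. The direct or inverse model is an arbitrary function of $D$ and of its input.

The lower bounds hold already near any \emph{rotation device}. By this we mean that every cell rotates the Bloch sphere, and the last cell also depolarizes isotropically to a fixed degree $p\in(0,1]$.

\begin{theorem}
\label{thm:lower}
Fix a rotation device with finite H\"older norms, a number $\delta>0$, and a set $T$ of targets with positive area. There is $c>0$ such that the following holds for large $K$ and $n$. For every protocol, some rotation device within H\"older distance $\delta$ of the fixed one has mean infidelity at least

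(a) $c\Dinv$ for an inverse model, with $t$ uniform on $T$;

(b) $c\Ddir$ for a direct model, with $V$ uniform on $[0,1]^N$;

(c) $cK^{-\beta}$ for an inverse model, if the settings lie in a fixed product grid of $K$ points;

(d) $c(n\log n)^{-2\beta/(2\beta+1)}$ for an inverse model, if $p<1$, the photons are measured one at a time, and the settings are fixed in advance and evenly spread.
\end{theorem}

Here \emph{evenly spread} means that every interval of $V_1$ of length $y\ge n^{-1/3}$ receives at most $Any$ photons, for a constant $A$ on which $c$ may depend. Constants in this section may also depend on the fixed device, $\delta$, and $T$.

\begin{proof}
\emph{A family of devices.} Let $1/h$ be a large integer and $\epsilon=c_1h^\beta$. Choose a smooth function $0\le\psi\le1$ that equals 1 on $[-1/2,1/2]$ and is supported in $(-1,1)$. To every index $\alpha=(k,i,\mu)$, with $1\le k\le N$, $0\le i\le1/h$, and $\mu\in\{1,2\}$, assign an independent uniform sign $\theta_\alpha$. After cell $k$, insert rotations about the Bloch axes $e_1$ and $e_2$, in this order, by the angles
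\begin{equation}
\epsilon\sum_i\theta_{(k,i,\mu)}\,\psi(V_k/h-i),\qquad\mu=1,2 .
\end{equation}
At most two terms are nonzero at any voltage, so these angles have H\"older norm at most $Cc_1$. The H\"older norm is submultiplicative up to a constant. For small $c_1$, all perturbed devices therefore lie within $\delta$ of the fixed one.

Write $r^\theta$ for the output direction and $\theta^\alpha$ for $\theta$ with the sign $\alpha$ reversed. A setting \emph{touches} $\alpha$ if $\psi(V_k/h-i)\ne0$. Each setting touches at most $4N$ indices.

For every $V$ and $k$ we single out an index $\alpha_k(V)=(k,i,\mu)$. The integer $i$ is the nearest one to $V_k/h$. The axis satisfies $|e_\mu\times w|\ge1/\sqrt2$, where $w$ is the direction after cell $k$ in the unperturbed device; one of the two axes always does. The inserted rotations displace $w$ by at most $4N\epsilon$, so the cross product remains at least $1/2$ for small $h$. Reversing the sign changes one angle by $2\epsilon$, and later rotations preserve distances. Hence
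\begin{equation}
|r^\theta(V)-r^{\theta^\alpha}(V)|\ge\sin\epsilon\ge\epsilon/2
\quad\text{for }\alpha=\alpha_k(V).
\label{eq:sep}
\end{equation}

\emph{Few signs can be learned.} Let $P_\theta(D)$ be the density of the record with respect to a common measure. Call $\alpha$ \emph{resolved} if $P_{\theta^\alpha}(D)<P_\theta(D)/4$. The two densities agree on records in which no setting touches $\alpha$. Almost surely, then, only touched indices are resolved, and there are at most $4NK$ of them.

To use the photon budget, we follow the root fidelity between the states of the laboratory under $\theta$ and $\theta^\alpha$. It starts at 1 and cannot decrease under the operations of the protocol. Just before a photon arrives, it equals $\int\sqrt{\pi\pi'}\,f_V\,dV$. Here $\pi$ and $\pi'$ are the two distributions of the next setting, and $f_V\le1$ is the root fidelity of the conditional memory states. The new photon leaves $f_V$ unchanged unless $V$ touches $\alpha$. In that case it multiplies $f_V$ by at least $\cos\epsilon\ge1-\epsilon^2/2$.

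Let $n_\alpha$ count the photons whose settings touch $\alpha$. Using $\sqrt{\pi\pi'}\le(\pi+\pi')/2$ and summing over photons, we obtain
\[
1-\int\sqrt{P_\theta P_{\theta^\alpha}}\le\frac{\epsilon^2}{4}\big(\E_\theta n_\alpha+\E_{\theta^\alpha}n_\alpha\big).
\]
Where $\alpha$ is resolved, $P_\theta\le4(\sqrt{P_\theta}-\sqrt{P_{\theta^\alpha}})^2$. The probability of this event under $\theta$ is therefore at most $2\epsilon^2(\E_\theta n_\alpha+\E_{\theta^\alpha}n_\alpha)$. We average over $\theta$ and use $\sum_\alpha n_\alpha\le4Nn$. The mean number of resolved indices is at most
\begin{equation}
Z=\min\{4NK,\;16Nn\epsilon^2\}.
\end{equation}

\emph{An unresolved sign causes errors.} For an inverse model, let $V$ be the setting it returns for $t$, and call $|r^\theta(V)-t|<\epsilon/4$ a success. For a direct model, let $V$ be its input and replace $t$ by its prediction. Let $P_{\mathrm f}$ be the probability of failure, averaged over $\theta$, $D$, and the input.

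Once $D$ and the input are fixed, so is $\alpha=\alpha_k(V)$. By Eq.~\eqref{eq:sep}, the bijection $\theta\mapsto\theta^\alpha$ turns each success into a failure. If $\alpha$ is unresolved, it reduces the density by at most a factor 4. Thus, for every $k$,
\begin{equation}
\Pr[\text{success, }\alpha_k(V)\text{ unresolved}]\le4P_{\mathrm f}.
\label{eq:flip}
\end{equation}
In each of the four cases we will choose $h$ so that
\begin{equation}
\Pr[\text{success, all }\alpha_k(V)\text{ resolved}]\le\tfrac12 .
\label{eq:goal}
\end{equation}
Then $1-P_{\mathrm f}\le1/2+4NP_{\mathrm f}$, so $P_{\mathrm f}\ge1/(8N+2)$. A failure costs $\ell\ge\epsilon^2/64$. Hence some $\theta$ has mean infidelity at least $ch^{2\beta}$, which will be the claimed bound. Below, $c_2$ is a small constant, and we round $1/h$ up to an integer.

\emph{Case (a).} By Markov's inequality, at most $4Z$ indices are resolved with probability at least $3/4$. If all $\alpha_k(V)$ are resolved, then $V$ lies within $h/2$, in each coordinate, of one of at most $(4Z)^N$ points $(i_1h,\dots,i_Nh)$. These points are determined by $\theta$ and $D$. A success places $t$ within $Ch$ of the output at one of them. Such targets fill an area of at most $CZ^Nh^2$. For
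\[
h=c_2\max\{K^{-N/2},\,n^{-N/(2N\beta+2)}\},
\]
this is at most a quarter of the area of $T$. Since $t$ is independent of $\theta$ and $D$, Eq.~\eqref{eq:goal} follows.

\emph{Case (b).} The input $V$ is independent of $\theta$ and $D$, so $\alpha_1(V)$ is resolved with probability at most $Zh$. This is at most $1/2$ for $h=c_2\max\{K^{-1},n^{-1/(2\beta+1)}\}$.

\emph{Case (c).} Let the grid have $K_k$ values for cell $k$, so that $\prod_kK_k=K$. At most $2K_k$ values of $i$ are touched in that cell. The number of points in case (a) is then at most $2^NK$, and $h=c_2K^{-1/2}$ gives Eq.~\eqref{eq:goal}.

\emph{Case (d).} Take $h=c_2(n\log n)^{-1/(2\beta+1)}$, which exceeds $n^{-1/3}$ for large $n$. Every index $\alpha$ of cell 1 then has $n_\alpha\le2Anh$. Any single-photon outcome has probability proportional to $1+p\,\nu\cdot r$ for some vector $|\nu|\le1$. Hence $P_{\theta^\alpha}/P_\theta=\prod_j(1+z_j)$, with one factor for each photon that touches $\alpha$. Under $\theta$, the $z_j$ are martingale differences with $|z_j|\le z_*=2\epsilon/(1-p)$.

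For small $c_2$ we have $n_\alpha z_*^2\le1/(2\log n)$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, resolving $\alpha$ requires $\sum_jz_j\le-1$ when $n$ is large. By Azuma's inequality, this has probability at most $\exp[-1/(2n_\alpha z_*^2)]\le1/n$. Cell 1 has $2(1/h+1)=o(n)$ indices, so Eq.~\eqref{eq:goal} holds again.
\end{proof}

Suppose that the fixed device satisfies (A1) and (A2) with $L/2$ and $2\sigma$, and that all targets in $T$ are regular with $2\sigma$. For small $\delta$, the perturbed devices satisfy the same conditions with $L$ and $\sigma$; the exact preimages are supplied by Lemma~\ref{lem:solve}. The upper and lower bounds then refer to the same class of devices, and Theorems~\ref{thm:direct} and \ref{thm:inverse} are optimal up to constant factors in the mean. Table~\ref{tab:rates} collects the results.

Some condition like Eq.~\eqref{eq:regular} is necessary. If only two cells respond to their voltages, case (a) with $N=2$ rules out any gain over $\Ddir$.

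\section{Polarization state preparation with twisted nematic cells}
\label{sec:tn}

We now check the assumptions for the standard model of a twisted nematic cell \cite{Yariv}. Up to fixed rotations before and after it, the cell rotates the Bloch sphere by the rotation vector $2(\Gamma e_1-\phi e_3)$. Here $\phi=\pi/2$ is the twist and $2\Gamma$ is the retardance. We take $\Gamma$ to be a nonconstant analytic function of the voltage on the closed working range, chosen above the switching threshold. The first cell is aligned with the input $e_1$, and the other orientations are arbitrary. Condition (A1) then holds for every $\beta$.

Put $\chi=(\Gamma^2+\phi^2)^{1/2}$. Up to a fixed rotation, the output of the first cell is
\[
\Big(1-\frac{2\phi^2\sin^2\chi}{\chi^2},\;-\frac{\phi\sin2\chi}{\chi},\;-\frac{2\Gamma\phi\sin^2\chi}{\chi^2}\Big).
\]
An affine relation among these components on an interval would extend to all real $\Gamma$ by analyticity. The third component is odd in $\Gamma$ and the others are even, so its coefficient vanishes. Evaluation at $\chi=\pi$ and $\chi=3\pi/2$ then shows that the remaining coefficients vanish. The curve therefore contains four noncoplanar points, which gives (A2) for some $\sigma$.

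The angular velocity of the cell with respect to $\Gamma$, referred to its input, is
\begin{equation}
\Omega=\frac{2}{\chi^2}\Big(\Gamma^2+\phi^2\xi,\;\phi\sin^2\chi,\;\Gamma\phi(\xi-1)\Big),
\end{equation}
where $\xi=\sin2\chi/(2\chi)$. None of the components vanishes identically. Only the third is odd, and at $\chi=\pi$ the second vanishes while the first does not. They are thus linearly independent, and $\Omega$ spans $\mathbb R^3$ on every interval of $\Gamma$.

Let $w_k$ be the state entering cell $k$, and let $\Omega_k$ be the angular velocity of that cell with respect to $V_k$. For $j<k$,
\[
|\partial_jr\times\partial_kr|=|\Omega_k\cdot\partial_jw_k|,\qquad
|\partial_jw_k|=|\Omega_j\times w_j| .
\]
Since $w_j$ does not depend on $V_j$, we can choose $V_j$ so that $\partial_jw_k\ne0$. Since $\partial_jw_k$ does not depend on $V_k$, we can then choose $V_k$ so that the cross product is nonzero. All squared cross products are analytic, so the set $\mathcal N$ of settings where any of them vanishes has measure zero.

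By Sard's theorem, almost every reachable target has a preimage in $(0,1)^N$ that is a nonempty manifold of dimension $N-2$. By the coarea formula, for almost every target $\mathcal N$ has measure zero in this manifold. Hence almost every reachable target is regular for some $\sigma>0$. For small $\sigma$, Theorem~\ref{thm:inverse} covers all reachable states except a set of arbitrarily small area. By Lemma~\ref{lem:solve}, it continues to do so, with $\sigma/2$, under any imperfections of the cells that are small enough in the H\"older norm.

There are also devices for which the whole sphere is regular. Let cell $k$ rotate by the angle $V_k-1/2$, about pairwise nonparallel axes orthogonal to $e_1$. Equation~\eqref{eq:regular} holds at the center of the cube, so a cap around $e_1$ is regular. Finitely many rotated copies of the cap cover the sphere. We let the last cell run smoothly through the correspondingly rotated copies of its response, and we extend the response of the first cell through four noncoplanar outputs. After rescaling the voltages, every target is regular for some common $\sigma$.

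For such a device, Theorem~\ref{thm:inverse} controls the worst target on the sphere. A continuous inverse model $g$, such as the network of Ref.~\cite{Vasinka}, cannot do this, for a topological reason known from robotics and autoencoders \cite{Gottlieb,Kvalheim}. The map $r\circ g$ passes through a cube and is therefore homotopic to a constant. If it never sent a target to its antipode, normalized linear interpolation would also make it homotopic to the identity, which is impossible. Some target thus has $\ell=1$, although a test set may miss it. Our model avoids this by switching between boxes.

\section{Conclusion}

We determined the optimal scaling of direct and inverse learning for a stack of LC cells with unknown smooth responses. With three or more cells, the device can be controlled more accurately than its response can be predicted from a dataset of the same size. The inverse model that achieves this uses a fixed, sparse set of voltages and needs neither a physical model of the cells nor measurements between them. Its exponent in the number of settings is $N$ times the best one available from a product grid. Each additional cell improves both exponents in Eq.~\eqref{eq:inv}.

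The guarantees are asymptotic. We did not optimize the constants, which grow with $N$ and $1/\sigma$, and we have not shown an advantage at the dataset size of Ref.~\cite{Vasinka}. The gain in the photon exponent shrinks as the responses become smoother, and an exact model with finitely many parameters would escape our lower bounds. Drift and systematic errors of the polarimeter would add an error floor. An experiment is needed to find where the improved scaling sets in. We expect similar designs to apply to other cascaded photonic devices with more controls than target degrees of freedom.

\end{document}
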